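\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float}
\usepackage{fullpage}
\title[Irregular surfaces with $K^2\le 8\chi$]{The geography of irregular surfaces with $K^2\le 8\chi$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{teo}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\lr}{\longrightarrow}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\subjclass{14J29 (primary), 14D06, 14H30}
\keywords{Surfaces of general type, geography, irregularity, isotrivial fibrations}

\begin{abstract}
We study the triples $(q,\chi,K^2)$ realized by minimal irregular surfaces of
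general type with $K^2\le 8\chi$. We decide existence for every triple outside
$22$ parallel planes and finitely many lines. The answer contains an unbounded
gap: no surface satisfies $7\chi+q-1<K^2<\frac13(8\chi+32(q-4))$. The gap is closed
when $13\chi\ge 29q+52$, and then all values of $K^2$ from $2\chi+6(q-1)$ to $8\chi$
occur. The limit points of $(q/\chi,K^2/\chi)$ form a non-convex pentagon. For
surfaces of maximal Albanese dimension they form a triangle together with an
infinite fan of segments.
\end{abstract}

\maketitle

\section{Introduction}

The first step in the classification of irregular surfaces of general type is to
find out which numerical invariants they can have. This is already delicate when
$p_g=q=1$. For instance, surfaces with $K^2=6$ were very scarce before Polizzi
\cite{Pol09} obtained many of them as standard isotrivial fibrations, and the value
$K^2=7$ was reached by Rito \cite{Ri10}. Here we consider the existence problem for
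arbitrary $p_g$ and $q$. We say that a triple of positive integers $(q,\chi,K^2)$
\emph{occurs} if there is a minimal surface of general type $S$ with $q(S)=q$,
$\chi(\mO_S)=\chi$ and $K_S^2=K^2$.

If one disregards $q$, then by Persson \cite{Pe81} and Chen \cite{Ch91} nearly all
pairs with $2\chi-6\le K^2\le 9\chi$ are realized. The corresponding questions for
irregular surfaces are the subject of the survey \cite{MLP12}. There are density
theorems for the ratio $K^2/\chi$ (\cite{So84}, \cite{RU15}, \cite{Vi17}), and there
are lower bounds. Beauville proved that $\chi\ge q-3$ (\cite[Appendix]{De82}). Du,
Ling and L\"u \cite{DLL26} have recently found the least value of $K^2$ for given
$q$ and $\chi$, answering a question of Debarre; it is $2\chi+6(q-1)$ when
$\chi\ge q+1$. We describe what happens between this minimum and $8\chi$, that is,
for surfaces of nonpositive signature. Set
\[
\eps:=3K^2-8\chi-32(q-1).
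\]

\begin{teo}
Let $q$, $\chi$, $K^2$ be positive integers.
\begin{itemize}
\item[$(i)$] The triple $(q,\chi,K^2)$ does not occur if
\[
7\chi+q-1<K^2<\frac{8\chi+32(q-4)}{3}.
\]
\item[$(ii)$] It occurs if
\[
2\chi+6(q-1)\le K^2\le 7\chi+q-23
\qquad\text{or}\qquad
\frac{8\chi+32(q-1)}{3}+6\le K^2\le 8\chi .
\]
\item[$(iii)$] If $\chi\ge 2q+38$ and $7\chi+q\le K^2\le 8\chi$, it occurs if and
only if $\eps\ge0$ and $\eps\ne1,3$.
\end{itemize}
In $(ii)$ and $(iii)$ the surfaces can be chosen so that the Albanese map is a
pencil of curves of genus $2$ or $3$.
\end{teo}

For $\chi\ge 2q+38$ and $K^2\le8\chi$ the outcome is the following.

\begin{table}[H]
\begin{center}
\begin{tabular}{|c|c|}
\hline
Range of $K^2$ & The triple \\
\hline\hline
$K^2<2\chi+6(q-1)$ & does not occur \cite{DLL26}\\ \hline
$2\chi+6(q-1)\le K^2\le 7\chi+q-23$ & occurs\\ \hline
$7\chi+q-22\le K^2\le 7\chi+q-1$ & occurs if $\eps\ge0$, $\eps\neq1,3$\\ \hline
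$K^2\ge 7\chi+q$ & occurs if and only if $\eps\ge0$, $\eps\neq1,3$\\ \hline
\end{tabular}
\end{center}
\end{table}

The triples with $K^2\le 8\chi$ that we leave undecided lie on the $22$ planes of
the third row or on finitely many lines (Remark \ref{undecided}). We do not treat
existence for $K^2>8\chi$. For any fixed $q$ only finitely many undecided triples
remain, as the next statement shows.

\begin{corollary}\label{cor-fixed}
Assume $13\chi\ge 29q+52$ and $K^2\le8\chi$. Then $(q,\chi,K^2)$ occurs if and only
if $K^2\ge 2\chi+6(q-1)$. This conclusion fails whenever $13q\le 13\chi<29q-128$, so
the ratio $29/13$ is optimal.
\end{corollary}

Let $\mathcal L\subset\mathbb R^2$ be the set of limits $(x,y)$ of
$(q/\chi,\,K^2/\chi)$ along sequences of minimal irregular surfaces of general type
with $K^2\le 8\chi$ and $\chi\to\infty$. Let $\mathcal L'$ be the subset obtained from
surfaces of maximal Albanese dimension. We determine both sets completely.

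\begin{corollary}\label{cor-pentagon}
$\mathcal L$ is the closed non-convex pentagon with consecutive vertices
\[
(0,2),\quad (1,8),\quad \left(\tfrac{13}{29},\tfrac{216}{29}\right),\quad
\left(\tfrac12,8\right),\quad(0,8).
\]
\end{corollary}

\begin{theorem}\label{fan}
$\mathcal L'$ is the union of the triangle $\{x\ge0,\ 4+8x\le y\le 8\}$ and of the
segments
\[
\Lambda_d=\left\{y=8-\left(1+\tfrac6d\right)(1-x),\ \ x_d\le x\le1\right\},
\qquad d=2,3,\ldots,\infty,
\]
where $x_d=0$ for $d\le6$, $\;x_d=\frac{d-6}{2d-6}$ for $7\le d<\infty$, and
$x_\infty=\frac12$.
\end{theorem}

In the strip $y<9/2$, the empty region between $\Lambda_2$ and the triangle was
already known from the Severi type inequalities of Lu and Zuo \cite{LZ19} and Conti
\cite{Co22}.

The paper is organized as follows. Section \ref{background} collects the facts on
fibrations and covers that we need. In Section \ref{nonexistence} we show that a
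surface lying in the gap has an irrational pencil of large genus, and we exclude it
by means of Xiao's slope inequalities. The constructions occupy Sections
\ref{isotrivial}--\ref{genus2}; the difficulty is to prescribe the genus of the base
at the same time as the two relative invariants. Following the method of generating
vectors of \cite{Pol09} and \cite{MiPol10}, in Section \ref{isotrivial} we fill the
second range of $(ii)$ with standard isotrivial fibrations having one fixed fibre
of genus $3$. The plane $K^2=8\chi-1$ cannot be reached in this way \cite{Pol10}, and
it is treated in Section \ref{genus3}, together with the small values of $\eps$. In
Section \ref{genus2} we construct the fibrations of genus $2$. The use of double
covers with infinitely near triple points goes back to Persson \cite{Pe81}, and
interpolation by base change to Sommese \cite{So84}. The Main Theorem and its
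corollaries are proven in Section \ref{proofs}, and Theorem \ref{fan} in Section
\ref{albanese}.

\medskip
\noindent\textbf{Notations and conventions.} We work over $\mathbb C$. A
\emph{fibration} $f\colon S\lr B$ is a morphism with connected fibres from a smooth
projective surface onto a smooth curve. We write $b$ for the genus of $B$ and $g$ for
that of the general fibre, and we put $q_f=q(S)-b$. The derived subgroup of a group
$G$ is $G'$. To a triple $(q,\chi,K^2)$ we attach the integers
\[
\tau=8\chi-K^2,\qquad n=\chi-(q-1),\qquad m=\chi-2(q-1),
\]
so that $\eps=16m-3\tau$.

\section{Algebraic background}\label{background}

Let $f\colon S\lr B$ be a relatively minimal fibration with $g\ge2$. Its relative
invariants are defined by
\begin{equation}\label{relative}
\chi(\mO_S)=\nu+\chi_f,\qquad K_S^2=8\nu+K_f^2,\qquad\text{where }\ \nu=(g-1)(b-1).
\end{equation}
If $b\ge1$ then $K_S$ is nef, so $S$ is minimal of general type as soon as $K_S^2>0$.
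We use the following known results.

\begin{theorem}\label{known}
Let $f$ be as above.
\begin{itemize}
\item[$(a)$] $\chi_f\ge0$ and $q_f\le g$. If $q_f=g$ then $f$ is a product
\emph{(\cite[Appendix]{De82})}.
\item[$(b)$] $K_f^2\ge(4-4/g)\chi_f$. If $q_f>0$ then $K_f^2\ge4\chi_f$
\emph{(\cite{Xi87})}.
\item[$(c)$] If $g=2$ then $K_f^2\le7\chi_f$ \emph{(\cite{Xi85}, \cite{Ma90})}.
\item[$(d)$] Let $g=3$. If the general fibre is not hyperelliptic then
$K_f^2\ge3\chi_f$ \emph{(}see \emph{\cite{Ko93})}. If it is hyperelliptic then
\[
3K_f^2-8\chi_f=5s_3+2s_4+8s_5,
\]
where the integers $s_i\ge0$ are Xiao's singularity indices \emph{(\cite{Xi91})}.
\end{itemize}
\end{theorem}

The identity in $(d)$ is obtained by eliminating $s_2$ from Xiao's formulae, which
for $g=3$ read $28\chi_f=3s_2+8s_3+8s_4+2s_5$ and $7K_f^2=2s_2+17s_3+10s_4+20s_5$.

Thanks to the next lemma, we never need to compute the irregularity in the
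constructions for the Main Theorem.

\begin{lemma}\label{twist}
Let $f\colon S\lr B$ be a relatively minimal hyperelliptic fibration with
$g\in\{2,3\}$ and $b\ge1$. Then there is another one, with the same $b$, $g$, $\chi_f$
and $K_f^2$, which has $q_f=0$.
\end{lemma}

\begin{proof}
For $\lambda\in\mathrm{Hom}(\pi_1(B),\pm1)$ let $B_\lambda\lr B$ be the associated
\'etale double cover. Put $S_\lambda=(S\times_BB_\lambda)/\mZ_2$, where $\mZ_2$ acts on
$S$ by the hyperelliptic involution. The surfaces $S$ and $S_\lambda$ have the same
fibres and a common \'etale double cover, hence the same $\chi$ and $K^2$.

The monodromy of $S_\lambda$ on the group $H^1(F,\mathbb Q)$ of a general fibre $F$
is that of $S$ multiplied by $\lambda$. So $2(q(S_\lambda)-b)$ is the dimension of the
$\lambda$-eigenspace for the monodromy of $S$. These eigenspaces are independent,
whence $\sum_\lambda(q(S_\lambda)-b)\le g\le 3$. The sum has $2^{2b}\ge4$ terms, so one
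of them vanishes.
\end{proof}

\begin{lemma}\label{glue}
Let $\Sigma\subset\mP^1$ be finite, and let $B_i\lr\mP^1$, $1\le i\le k$, be connected
covers whose degrees have sum $N\ge2$. For every $b\ge\sum g(B_i)$ there is a
connected cover $B\lr\mP^1$ of degree $N$ and genus $b$ which has, over each point of
$\Sigma$, the same ramification indices as $\coprod B_i$.
\end{lemma}

\begin{proof}
To the local monodromies of $\coprod B_i$ in $S_N$ we add pairs of equal
transpositions, placed at new branch points outside $\Sigma$. With $k-1$ pairs we can
make the monodromy transitive, and the genus is then $\sum g(B_i)$ by the
Riemann--Hurwitz formula. Each further pair raises the genus by one.
\end{proof}

Finally we recall the invariants of double covers (\cite[III.7, V.22]{BHPV},
\cite{Pe81}). Let $R\subset\mP^1\times B$ be a reduced curve of bidegree $(2g+2,M)$,
where $2g+2$ is the degree over $B$. If $M$ is even there is a double cover $X$
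branched along $R$. Simple singularities of $R$ give rational double points of $X$.
Suppose that the other singularities of $R$ are $a$ ordinary quadruple points and $a'$
\emph{$[3,3]$-points}, by which we mean three smooth branches with pairwise contact of
order two. They give simple elliptic singularities, with exceptional curves of
self-intersection $-2$ and $-1$ respectively. The minimal resolution
$\pi\colon Y\lr X$ has $K_Y=\pi^*K_X-\sum E_i$, the sum being over these elliptic
curves, and for $Y\lr B$ we get
\begin{equation}\label{double}
\chi_f=\frac{gM}{2}-a-a',\qquad K_f^2=2(g-1)M-2a-a'.
\end{equation}
Since $K_X$ is ample on the fibres, a vertical $(-1)$-curve of $Y$ must come from a
rational component of a fibre of $X$ passing through an elliptic singularity.

\section{Some non-existence results}\label{nonexistence}

The Castelnuovo--de Franchis inequality gives an irrational pencil when
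$p_g\le 2q-4$; see \cite{DL26} for the case $p_g=2q-3$. We need a pencil for $p_g$ up
to about $42q/13$, and we obtain it from the following estimate. It serves here as a
tool, and we make no claim of priority for it. The proof combines the Hodge index
theorem with the minimal vectors of Kempf and Ness \cite{KN79}.

\begin{proposition}\label{pencil}
A smooth projective surface $S$ with $q\ge2$ and $p_g<q^2/4$ has a fibration with
$b>q/2$.
\end{proposition}

\begin{proof}
We assume that there is no such fibration and we prove $p_g\ge q^2/4$. Put
$V=H^0(\Omega^1_S)$ and let $w\colon\bigwedge^2V\lr H^0(K_S)$ be the wedge product. We
use the norm $\|\phi\|^2=\int_S\phi\wedge\bar\phi$ on $H^0(K_S)$.

\emph{Step 1. The closure of the $\mathrm{SL}(V)$-orbit of $w$ does not contain $0$.}
Otherwise, the Hilbert--Mumford criterion gives a basis $\alpha_1,\dots,\alpha_q$ and
integers $r_1\le\dots\le r_q$ with sum $0$, such that $\alpha_i\wedge\alpha_j=0$ on $S$
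whenever $r_i+r_j\le0$. Let $k\ge1$ be the number of indices with $r_j\le-r_1$. If
$k\le q/2$ then $\sum r_j>kr_1-(q-k)r_1\ge0$, which is absurd. So $k>q/2$. The forms
$\alpha_1,\dots,\alpha_k$ are pointwise proportional to $\alpha_1$. By the theorem of
Castelnuovo and de Franchis they come from a curve of genus at least $k$, against our
assumption.

\emph{Step 2. Choice of a metric.} Given a hermitian metric on $V$ with orthonormal
basis $\alpha_1,\dots,\alpha_q$, put
\[
\Psi=\sum_{i<j}\|w(\alpha_i\wedge\alpha_j)\|^2,\qquad
\mu(v)=\sum_j\|w(v\wedge\alpha_j)\|^2 .
\]
Fix one metric. By Step 1 the orbit closure of $w$ contains a tensor $w_0\neq0$ of
least norm. Rescale the vectors of any orthonormal basis by $e^{tr_i}$, with
$\sum r_i=0$, and differentiate at $t=0$. This shows that, for $w_0$, we have
$\mu(v)=2\Psi/q$ for all unit vectors $v$. Moving $w$ in its orbit amounts to changing
the metric. Hence, given $\delta>0$, there is a metric for which $w$ itself satisfies
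$\Psi>0$ and
\[
\mu(v)\le 2(1+\delta)\Psi/q\qquad\text{for all unit vectors }v.
\]

\emph{Step 3. Decomposable vectors.} Put $\omega_v=i\,v\wedge\bar v$ and
$\omega=\sum_j\omega_{\alpha_j}$. In $H^{1,1}(S,\mathbb R)$ we have
$\omega_u\cdot\omega_v=\|w(u\wedge v)\|^2$, hence $\omega_v\cdot\omega=\mu(v)$ and
$\omega\cdot\omega=2\Psi$. If $u,v$ are orthonormal, the Hodge index theorem applied to
$\omega_u+\omega_v$ and $\omega$ gives
$4\Psi\,\|w(u\wedge v)\|^2\le(\mu(u)+\mu(v))^2$. Thus
\begin{equation}\label{decomposable}
\|w(u\wedge v)\|^2\le 4(1+\delta)^2\Psi/q^2 .
\end{equation}

\emph{Step 4. The rank of $w$.} For general $x\in S$ the evaluation $V\lr T_x^*S$ is
onto. Let $u_x,v_x$ be an orthonormal basis of the orthogonal complement of its
kernel. For $\theta\in\bigwedge^2V$, the value of $w(\theta)$ at $x$ is
$\langle\theta,u_x\wedge v_x\rangle$ times that of $w(u_x\wedge v_x)$. Therefore
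\[
\|w(\theta)\|^2=\int_S|\langle\theta,u_x\wedge v_x\rangle|^2\,\frac{\omega^2}{2}.
\]
Let $\theta_k$ be an orthonormal basis of eigenvectors of $w^*w$, with eigenvalues
$\lambda_k=\|w(\theta_k)\|^2$. We apply this formula to $\theta_k$, multiply by
$\lambda_k$ and sum over $k$. By \eqref{decomposable},
\[
\sum_k\lambda_k^2=\int_S\|w(u_x\wedge v_x)\|^2\,\frac{\omega^2}{2}
\le\frac{4(1+\delta)^2\Psi^2}{q^2}.
\]
At most $p_g$ of the $\lambda_k$ are nonzero, and their sum is $\Psi$. The
Cauchy--Schwarz inequality yields $p_g\ge q^2/(4(1+\delta)^2)$, and we let
$\delta\to0$.
\end{proof}

\begin{lemma}\label{dichotomy}
Let $S$ be minimal of general type, with a fibration such that $b>q/2$.
\begin{itemize}
\item[$(a)$] If $g=2$ then $K^2\le7\chi+q-1$.
\item[$(b)$] If $g\ge\gamma\ge3$ then $\nu\ge(\gamma-1)(q-\gamma-1)$ and
$3K^2\ge8\chi+16\nu$.
\end{itemize}
\end{lemma}

\begin{proof}
Part $(a)$ follows from \eqref{relative}, Theorem \ref{known}$(c)$ and $b\le q$. In
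$(b)$, the bound on $\nu$ is clear if $q_f\le\gamma$. If $q_f>\gamma$, then $g\ge q_f$
gives $\nu\ge(q_f-1)(q-q_f-1)$. This suffices, because $q_f<q/2$ and $(t-1)(q-t-1)$
increases for $t\le q/2$. The last inequality is $3K_f^2\ge8\chi_f$, which holds by
Theorem \ref{known}$(b)$.
\end{proof}

\begin{proposition}\label{gap}
No minimal surface of general type has $7\chi+q-1<K^2<\frac13(8\chi+32(q-4))$.
\end{proposition}

\begin{proof}
These inequalities imply $13\chi<29q-125$, so $q\ge5$ and $13p_g<42q-138$. The
polynomial $13q^2-168q+552$ has negative discriminant, hence $p_g<q^2/4$. Now
Proposition \ref{pencil} and Lemma \ref{dichotomy}, with $\gamma=3$, give a
contradiction.
\end{proof}

\begin{proposition}\label{edge-no}
If a triple with $m\ge40$, $K^2\ge7\chi+q$ and $\eps\le3$ occurs, then
$\eps\in\{0,2\}$.
\end{proposition}

\begin{proof}
The hypotheses give $13(2q+38)\le13\chi\le29(q-1)$. Hence $q\ge175$ and
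$p_g<4q<q^2/4$, so there is a fibration with $b>q/2$. Lemma \ref{dichotomy} excludes
$g=2$. It also excludes $g\ge4$, which would give $\eps\ge48(q-5)-32(q-1)>3$. So
$g=3$, and \eqref{relative} yields
\[
\chi_f=m+2q_f,\qquad \eps=3K_f^2-8\chi_f-32q_f .
\]
If $1\le q_f\le3$ then $\eps\ge4m-24q_f>3$ by Theorem \ref{known}$(b)$. Thus $q_f=0$,
and we apply Theorem \ref{known}$(d)$. A non-hyperelliptic fibration would have
$\eps\ge m$. Therefore $\eps=5s_3+2s_4+8s_5$, and the claim follows.
\end{proof}

\section{Standard isotrivial fibrations}\label{isotrivial}

By \eqref{relative} and Lemma \ref{twist}, the triple $(q,\chi,K^2)$ occurs if there is
a relatively minimal hyperelliptic fibration with
\begin{equation}\label{target}
g=3,\qquad b=q,\qquad\chi_f=m,\qquad 8\chi_f-K_f^2=\tau .
\end{equation}
In this section the fibre is always the curve
\[
F\colon\ y^2=x^8+14x^4+1 .
\]
Its branch points are the vertices of a cube, and its automorphism group is
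$G=S_4\times\mZ_2$, where the second factor is generated by the hyperelliptic
involution $\eta$. The group $G'=A_4$ contains all squares and all elements of order
$3$. Every element of $G'$ is a product of two transpositions, hence a commutator. We
use the automorphisms
\[
\iota(x,y)=(-x,-y),\qquad s(x,y)=(i/x,\,y/x^4),\qquad r(x,y)=(ix,-y),\qquad\beta=r^2,
\]
and an element $c$ of order $3$.

The involutions $\iota$ and $s$ have no fixed points. The involution $\beta$ fixes the
four points over $x=0,\infty$, and $r$ permutes these in two orbits of length two. The
element $c$ fixes the two points over a pair of opposite vertices of the cube, with
mutually inverse rotation numbers.

Let $C\lr B$ be a Galois cover whose group $H$ is a subgroup of $G$. Let $S$ be the
minimal resolution of $(C\times F)/H$, with its projection $f\colon S\lr B$. The
singular points lying over a branch point with local monodromy $\gamma$ correspond to
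the non-free orbits of $\langle\gamma\rangle$ on $F$ (\cite{Se96}). For the elements
above they are listed in the table, together with the contribution of the branch point
to the relative invariants.

\begin{table}[H]
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$\gamma$ & Singular points & $K_f^2$ & $8\chi_f-K_f^2$ & $\chi_f$\\
\hline\hline
$\iota$, $s$ & none & $4$ & $0$ & $1/2$\\ \hline
$r$ & $2$ nodes & $6$ & $2$ & $1$\\ \hline
$c$ & $\frac13(1,1)+\frac13(1,2)$ & $5$ & $3$ & $1$\\ \hline
$\beta$ & $4$ nodes & $4$ & $4$ & $1$\\ \hline
$\eta$ & $8$ nodes & $4$ & $8$ & $3/2$\\ \hline
\end{tabular}
\end{center}
\end{table}

The numbers are computed as in \cite{Pol09} and \cite{MiPol10}. Namely, $K_S^2$ equals
\[
\frac{K^2_{C\times F}}{|H|}=16(b-1)+8\sum_\gamma\Big(1-\frac1{o(\gamma)}\Big),
\]
diminished by $1/3$ for each point $\frac13(1,1)$. The Euler number $e(S)$ equals half
of the displayed quantity, increased by $3/2$ for each node, by $5/3$ for each point
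$\frac13(1,1)$ and by $8/3$ for each point $\frac13(1,2)$. Finally
$8\chi_f-K_f^2=(2e(S)-K_S^2)/3$.

If all local monodromies are in the table, $f$ is relatively minimal. Indeed, $K_S$ is
nef on the fibres which involve only nodes, and for $\gamma=c$ the only non-exceptional
component is the elliptic curve $F/\langle c\rangle$.

\begin{lemma}\label{semigroup}
Let $q\ge1$. A fibration as in \eqref{target} exists whenever $(m,\tau)$ is a nonempty
sum of vectors taken, with repetitions, from
\[
(1,0),\quad(1,3),\quad(1,4),\quad(2,2),\quad(3,16).
\]
\end{lemma}

\begin{proof}
The five vectors are the contributions of the sequences of local monodromies
\[
(\iota,\iota),\quad(c),\quad(\beta),\quad(r,s,\iota),\quad(\eta,\eta).
\]
The product of each sequence lies in $G'$. This needs checking only for $rs\iota$,
which is $(x,y)\mapsto(1/x,\,y/x^4)$. Since $x\mapsto1/x$ and $x\mapsto-x$ are conjugate
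in the rotation group of the cube, $rs\iota$ is conjugate to $\beta$ or to $\iota$. It
has fixed points, so it is conjugate to $\beta\in G'$.

Hence the product of any concatenation of these sequences is a commutator. As $q\ge1$,
the concatenation extends to a generating vector of genus $q$ for a subgroup
$H\subseteq G$. Riemann's existence theorem provides the cover $C\lr B$.
\end{proof}

\begin{proposition}\label{iso-exist}
If $\tau\ge0$, $\tau\ne1$ and $\eps\ge18$, the triple occurs.
\end{proposition}

\begin{proof}
We check that $(m,\tau)$ is as in Lemma \ref{semigroup}. Since $16m\ge3\tau+18$, we
have $m\ge2$, and $m\ge3$ if $\tau=5$. This settles $\tau=2$ and $\tau=5$.

Suppose $\tau\le4m$ and $\tau\ne1,2,5$. Then $\tau$ is a sum of
$\lceil\tau/4\rceil\le m$ integers equal to $3$ or $4$, and we complete with copies of
$(1,0)$.

Suppose $\tau>4m$. Write $\tau=4m+4k-j$ with $k\ge1$ and $0\le j\le3$, and put
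$m'=m-3k$. Then $\eps=4m'+3j$. If $m'<j$ we would get $\eps\le7j-4\le17$, so $m'\ge j$.
Finally
\[
(m,\tau)=k\,(3,16)+j\,(1,3)+(m'-j)\,(1,4).\qedhere
\]
\end{proof}

\section{Non-isotrivial fibrations. The genus $3$ case}\label{genus3}

\subsection{The case $K^2=8\chi-1$}

\begin{proposition}\label{tau1}
For all $q\ge1$ and $\chi\ge2q-1$, the triple $(q,\chi,8\chi-1)$ occurs.
\end{proposition}

\begin{proof}
Here $m\ge1$. We construct a fibration as in \eqref{target} as a free quotient by the
dihedral group $D=\langle\sigma,\rho\rangle$ of order $8$. This group acts on $\mP^1$ by
$\sigma(x)=ix$ and $\rho(x)=1/x$.

\emph{Step 1. The base curve.} Let $P$ be a polynomial of degree $2q-1$ with simple
roots, different from $0$ and $4$. The curve
\[
B'\colon\ v^2=(u^2-4)P(u^2)
\]
has genus $2q-1$, and the involution $(u,v)\mapsto(-u,-v)$ acts freely on it. The
quotient $B$ has genus $q$. The two poles of $u$ map to one point $p_0\in B$, and the
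two points $u=\pm2$ map to one point $p_1$. Choose further distinct points
$p_2,\dots,p_{2m-1}$.

Take standard generators $a_i,b_i$ for $\pi_1(B)$ such that only $a_1$ acts
nontrivially on $B'$. Send $a_1$ to $\sigma$, $b_1$ to $\rho$, the other $a_i,b_i$ to
$1$, and a loop around each of $p_1,\dots,p_{2m-1}$ to $\sigma^2$. Since
$[\sigma,\rho]=\sigma^2$, this defines a connected $D$-cover $C\lr B$ which factors
through $B'$, and
\[
g(C)-1=8(q-1)+2(2m-1).
\]
On $C$ the function $u$ has degree $8$ and satisfies $\sigma^*u=-u$, $\rho^*u=u$. Its
poles are simple. The function $u^2-4$ vanishes only at the four points over $p_1$,
each time to order $4$.

\emph{Step 2. The double cover.} The double cover $C/\langle\sigma\rangle\lr B$ is
\'etale. So the divisor of a nonzero anti-invariant function $\varphi$ on it is the
pull-back of a divisor $\Delta$ of degree $0$ on $B$. Divisor classes of even degree
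are divisible by $2$. After multiplying $\varphi$ by a function on $B$, we may therefore
assume that the coefficients of $\Delta$ are odd exactly at $p_0,\dots,p_{2m-1}$. On $C$
we have $\sigma^*\varphi=\varphi$ and $\rho^*\varphi=-\varphi$, so the right-hand side of
\begin{equation}\label{cover}
z^2=\varphi\cdot(x^2-x^{-2})(x^2+x^{-2}+u)
\end{equation}
is $D$-invariant. Thus $D$ acts, fixing $z$, on the normal double cover $X$ of
$\mP^1\times C$ defined by \eqref{cover}.

On $C$ the function $\varphi$ has odd order exactly at the poles of $u$. Hence the
branch curve of $X$ is
\[
R\colon\ (x^4-1)(x^4+ux^2+1)=0,
\]
of bidegree $(8,8)$. It is smooth away from the fibres where $u=\pm2$. Each of these
four fibres contains two singular points of the form $\xi(\xi^2-t^4)=0$, which are
$[3,3]$-points, and its preimage in $X$ is an irreducible curve of geometric genus $1$.
So the minimal resolution $Y\lr C$ is relatively minimal. By \eqref{double} it has
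$\chi_f=12-8=4$ and $K_f^2=32-8=24$. Therefore
\[
\chi(\mO_Y)=2(g(C)-1)+4=8\big(2(q-1)+m\big),\qquad K_Y^2=8\chi(\mO_Y)-8 .
\]

\emph{Step 3. The action is free.} The only nontrivial element of $D$ with fixed points
on $C$ is $\sigma^2$. Its fixed points on $\mP^1\times C$ are $(0,p)$ and $(\infty,p)$,
where $p$ is a ramification point of $C\lr B$. Let $t$ be a coordinate at $p$ which
changes sign under $\sigma^2$. The function $u$ is regular at $p$, and $\varphi$ has
order $2k$ with $k$ odd. So the square of $z'=zx^2/t^k$ is a unit at $(0,p)$, while
$\sigma^2$ sends $z'$ to $-z'$. Hence $\sigma^2$ exchanges the two points of $X$ over
$(0,p)$. The same argument applies at $(\infty,p)$.

It follows that $S=Y/D$ is smooth and minimal, with $\chi(\mO_S)=2(q-1)+m$ and
$K_S^2=8\chi(\mO_S)-1$. The fibration $S\lr B$ is hyperelliptic and satisfies
\eqref{target}.
\end{proof}

\subsection{The case $\eps\le17$}

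\begin{proposition}\label{edge-yes}
If $m\ge40$, $\;0\le\eps\le17$ and $\eps\ne1,3$, the triple occurs.
\end{proposition}

\begin{proof}
Write $\eps=2a+5a'$ with $a\ge0$ and $a'\in\{0,1\}$. Since $\eps=16m-3\tau$, the number
$m+a+a'$ is divisible by $3$, so $N=\frac23(m+a+a')$ is an even integer. Moreover
$5a+8a'\le40\le m$, which means $N\ge4a+6a'$.

Let $\psi$ be a rational function of degree $8$ with one zero of order $4$ and one pole
of order $3$, all other zeros and poles being simple. Let $\Sigma$ be its set of
critical values. We apply Lemma \ref{glue} to the following rational covers: $a$ cyclic
covers of degree $4$ branched at $0$, $\;a'$ cyclic covers of degree $6$ branched at
$\infty$, and $N-4a-6a'$ covers of degree $1$. The second branch point of each cyclic
cover is taken outside $\Sigma$. We obtain a cover $\phi\colon B\lr\mP^1$ of degree $N$
and genus $q$.

The curve $R=\{\psi(x)=\phi\}\subset\mP^1\times B$ has bidegree $(8,N)$. Its
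singularities are $a$ ordinary quadruple points and $a'$ $[3,3]$-points. The fibres of
the double cover through these points are irreducible, of geometric genus $1$ and $2$
respectively. So the minimal resolution is relatively minimal, and \eqref{double} gives
$\chi_f=m$ and $3K_f^2-8\chi_f=2a+5a'=\eps$. This is \eqref{target}.
\end{proof}

\section{Non-isotrivial fibrations. The genus $2$ case}\label{genus2}

\begin{proposition}\label{g2}
Let $q\ge1$, and let $n,h$ be integers with
\[
0\le h\le\min\{5n-22,\ 2n+6q-10\}.
\]
Then there is a relatively minimal fibration with $g=2$, $b=q$, $\chi_f=n$ and
$K_f^2=2n+h$.
\end{proposition}

\begin{proof}
\emph{Step 1. A pencil of sextics.} Put $U(x)=x^2+18x-27$ and
\[
J(x)=\frac{(x+27)(x+3)^3}{x}=1728+\frac{U(x)^2}{x}.
\]
This is the classical $j$-map of the modular curve $X_0(3)$. It has degree $4$, and it
is branched only over $\Sigma=\{0,\infty,1728\}$, with indices $(3,1)$, $(3,1)$ and
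$(2,2)$.

For a cover $\phi\colon B\lr\mP^1$ of degree $N$, let $R_\phi\subset\mP^1\times B$ be the
union of the curve $J(x)=\phi$ and of the two sections $U(x)=0$. It has bidegree $(6,N)$
and is \'etale over $B\setminus\phi^{-1}(\Sigma)$. Consider the fibre over a point where
$\phi$ has index $e$. If the point lies over $0$ or $\infty$, then $R_\phi$ has there one
point of the form $\xi^3=t^e$ and three branches transverse to the fibre. If it lies
over $1728$, then $R_\phi$ has there two points of the form $\xi(\xi^2-t^e)=0$.

\emph{Step 2. Building blocks.} We use covers with the following ramification indices.

\begin{table}[H]
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Cover & Degree & Genus & Over $0$ & Over $\infty$ & Over $1728$\\
\hline\hline
$\mathrm{I}$ & $2$ & $0$ & $(1^2)$ & $(1^2)$ & $(2)$\\ \hline
$\mathrm{II}$ & $4$ & $0$ & $(3,1)$ & $(1^4)$ & $(2^2)$\\ \hline
$\mathrm{III}$ & $6$ & $0$ & $(6)$ & $(1^6)$ & $(2^3)$\\ \hline
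$\mathrm{IV}_k$ & $12k$ & $k+1$ & $(6^{2k})$ & $(6^{2k})$ & $(2^{6k})$\\ \hline
\end{tabular}
\end{center}
\end{table}

The first three are $x^2$, $J(x)$ and the Chebyshev polynomial of degree $6$, followed
by suitable automorphisms of $\mP^1$. The cover $\mathrm{IV}_1$ is Galois, with group
$\mZ_6\times\mZ_2$ and local monodromies $(1,0)$, $(-1,1)$, $(0,1)$. The cover
$\mathrm{IV}_k$ is a connected \'etale cover of degree $k$ of $\mathrm{IV}_1$.

If $h\le1$ we take one cover of type $\mathrm{II}$. If $h\ge2$ we write
\[
h=2+10k+4l+j,\qquad k=\min\Big\{q-1,\Big\lfloor\frac{h-2}{10}\Big\rfloor\Big\},
\qquad l\ge0,\quad 0\le j\le3,
\]
and we take $j$ covers of type $\mathrm I$, one of type $\mathrm{II}$, $l$ of type
$\mathrm{III}$ and, if $k\ge1$, one of type $\mathrm{IV}_k$. The sum of their genera is
at most $q$, so Lemma \ref{glue} joins them into a cover $\phi$ of genus $q$.

We claim that its degree $N$ is at most $n+h$. If $h\le1$ this holds because $N=4$ and
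$n\ge5$. If $h\ge2$ then $N-h=2+2k+2l+j$, and there are two cases.
\begin{itemize}
\item If $k=q-1$, then $2(N-h)=h+2-6k+j\le h+11-6q\le2n+1$.
\item Otherwise $4l+j\le9$, and $5(N-h)=h+8+6l+4j\le h+26\le5n+4$.
\end{itemize}
In both cases $N-h\le n$.

\emph{Step 3. The branch curve.} Let $h_1$ be the number of points of index $6$ over
$\{0,\infty\}$, and put $h_2=h-h_1$. By construction $h_2\ge0$, and there are at least
$h_2$ points of index $2$ over $1728$. We obtain $R$ by adding to $R_\phi$:
\begin{itemize}
\item $n+h-N$ general fibres;
\item the fibres over $h_2$ points of index $2$ lying over $1728$;
\item $\delta\in\{0,1\}$ times the fibre over the point of index $3$ lying over $0$.
\end{itemize}
We choose $\delta$ so that $M=n+h+h_2+\delta$ is even. The curve $R$ has bidegree
$(6,M)$. Apart from nodes and ordinary triple points, its singularities are
$2h_2+\delta$ ordinary quadruple points and $h_1$ $[3,3]$-points. By \eqref{double}, the
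minimal resolution $Y$ of the double cover has
\[
\chi_f=M-(2h_2+\delta)-h_1=n,\qquad K_f^2=2M-2(2h_2+\delta)-h_1=2n+h_1 .
\]

It remains to find the vertical $(-1)$-curves. A fibre of the double cover through a
$[3,3]$-point is irreducible of geometric genus $1$. A fibre contained in $R$, with $a$
quadruple points on it, gives a smooth rational curve $\Gamma\subset Y$ with
$K_Y\Gamma=1-a$. So there are exactly $h_2$ vertical $(-1)$-curves. Once they are
contracted, each of the corresponding fibres consists of two elliptic curves. The
resulting fibration is relatively minimal, with $\chi_f=n$ and $K_f^2=2n+h$.
\end{proof}

\begin{remark}
Both ends of the gap in Proposition \ref{gap} are attained. For $1\le k\le q-1$, use
only the block $\mathrm{IV}_k$, and add to $R_\phi$ only the $6k$ fibres over $1728$.
This gives $\chi_f=2k$ and $K_f^2=14k$, hence $K^2=7\chi+q-1$ by Lemma \ref{twist}. The
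product of two curves of genera $3$ and $q-3\ge2$ has $3K^2=8\chi+32(q-4)$.
\end{remark}

\section{Proof of the Main Theorem}\label{proofs}

Part $(i)$ is Proposition \ref{gap}.

The second range in $(ii)$ is given by $\tau\ge0$ and $\eps\ge18$, so it is covered by
Propositions \ref{iso-exist} and \ref{tau1}. For the first range put
$h=K^2-2\chi-6(q-1)$, so that $0\le h\le5n-22$. If $h\le2n+6q-10$ we apply Proposition
\ref{g2} and Lemma \ref{twist}. Otherwise $2n+6q-9\le h\le5n-22$, which forces $n\ge7$.
Then
\[
\tau=6n-h>0,\qquad\eps=3h-2n-16(q-1)\ge4n+2q-11\ge19,
\]
so the triple lies in the second range.

Part $(iii)$ follows from $(ii)$ and from Propositions \ref{edge-no} and
\ref{edge-yes}.

All the surfaces obtained are fibred over a curve of genus $q$, with $q_f=0$ and
$g\le3$. This fibration is therefore the Albanese pencil. \qed

\medskip
For the corollaries we use \cite[Corollary 1.2]{DLL26}. It implies that a minimal
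irregular surface of general type satisfies
\begin{equation}\label{lower}
K^2\ge2\chi+6(q-1)\ \text{ if }\chi\ge q+1,\qquad\quad
K^2\ge2\chi+6(q-3)\ \text{ always}.
\end{equation}
For the second inequality one combines their bound
$K^2\ge\min\{2\chi+6(q-1),\,4p_g-8\}$ with $\chi\ge q-3$.

\begin{proof}[Proof of Corollary \ref{cor-fixed}]
The inequality $13\chi\ge29q+52$ is equivalent to
\[
\frac{8\chi+32(q-1)}{3}+6\le7\chi+q-22 .
\]
So the two ranges in $(ii)$ contain all integers from $2\chi+6(q-1)$ to $8\chi$. Smaller
values are excluded by \eqref{lower}. If $13q\le13\chi<29q-128$, the value $K^2=7\chi+q$
lies between $2\chi+6(q-1)$ and $8\chi$, and it is excluded by $(i)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-pentagon}]
The pentagon is the union of the triangles
\[
\{x\ge0,\ \ 2+6x\le y\le7+x\}\qquad\text{and}\qquad
\{x\ge0,\ \ \tfrac13(8+32x)\le y\le8\}.
\]
It contains $\mathcal L$ by $(i)$ and \eqref{lower}. By $(ii)$, every rational point in
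the interior of either triangle equals $(q/\chi,K^2/\chi)$ for surfaces with arbitrarily
large $\chi$. Since $\mathcal L$ is closed, we are done.
\end{proof}

\begin{remark}\label{undecided}
Consider a triple with $K^2\le8\chi$ which is not decided by the Main Theorem and
\eqref{lower}, and which does not satisfy $7\chi+q-22\le K^2\le7\chi+q-1$. If
$K^2\ge7\chi+q$, then $m\le39$ and $0\le3\tau\le16(m+6)$. Otherwise $K^2<2\chi+6(q-1)$,
so $n\le1$ and $0\le\tau\le6n+12$. There are finitely many such pairs $(m,\tau)$ and
$(n,\tau)$, and each of them defines a line in the space of triples.
\end{remark}

\section{The case of maximal Albanese dimension}\label{albanese}

Let $f$ be a relatively minimal fibration with $g=2$ and $q_f=1$. Its general fibre maps
onto a fixed elliptic curve $E$. Let $d\ge2$ be the degree of this map, chosen so that it
does not factor through a nontrivial isogeny.

For $d\ge3$ these fibrations were classified by Xiao \cite[\S3]{Xi85}. For each $E$ there
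is one over the modular curve $X(d)$, with
\[
\chi_f=d\,\Delta_d,\qquad K_f^2=(7d-6)\Delta_d,\qquad g(X(d))-1=(d-6)\Delta_d,
\]
where $\Delta_d=\frac{d^2}{24}\prod_{p\mid d}(1-p^{-2})$. It is semistable, and all the
others are obtained from it by base change. Consequently
\begin{equation}\label{xiao}
K_f^2=\Big(7-\frac6d\Big)\chi_f,\qquad b-1\ge\Big(1-\frac6d\Big)\chi_f .
\end{equation}

\begin{lemma}\label{d2}
Relations \eqref{xiao} also hold for $d=2$ and $b\ge1$.
\end{lemma}

\begin{proof}
The inequality is trivial. The surface is birational to a double cover of a relatively
minimal elliptic surface $Z\lr B$ with $q(Z)=b+1$, hence with $\chi(\mO_Z)=0$. Write the
branch curve as $R\sim2L$. Since $L$ has degree $1$ on the fibres, $Z$ has no multiple
fibres. So all its fibres are smooth and $K_{Z/B}$ is numerically trivial.

The horizontal part of $R$ has degree $2$ over $B$. Thus a point of multiplicity at least
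$3$ on $R$ consists of a fibre and of a double point not tangent to that fibre. It
follows that $R$ has only simple singularities, whence $K_f^2=2L^2$ and $\chi_f=L^2/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fan}]
Take a sequence of surfaces defining a point $(x,y)\in\mathcal L'$; we pass freely to
subsequences. If $p_g\ge q^2/4$ along the sequence then $x=0$, and $y\ge4$ by the Severi
inequality $K^2\ge4\chi$ (\cite{Pa05}). Otherwise Proposition \ref{pencil} gives
fibrations with $b>q/2$. They have $q_f\ge1$, because the Albanese image is a surface.
There are three cases.
\begin{itemize}
\item If $g\ge3$, Theorem \ref{known}$(b)$ and Lemma \ref{dichotomy} give
$K^2\ge4\chi+4\nu\ge4\chi+8(q-4)$. So $(x,y)$ lies in the triangle.
\item If $g=2$ and $q_f=2$, the surfaces are products and $(x,y)=(1,8)$.
\item If $g=2$ and $q_f=1$, we may assume that $d$ is constant or tends to infinity.
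Since $(b-1)/\chi\to x$ and $\chi_f/\chi\to1-x$, relations \eqref{xiao} show that $(x,y)$
lies on $\Lambda_d$ or on $\Lambda_\infty$.
\end{itemize}

For the converse, note that a fibration with $b\ge2$ and $q_f\ge1$ gives a surface of
maximal Albanese dimension. As $\mathcal L'$ is closed, it is enough to obtain dense
subsets of the triangle and of the segments $\Lambda_d$ with $d<\infty$.

In the notation of Section \ref{isotrivial}, the group $H=\langle\beta,s\rangle$ is
isomorphic to $\mZ_2\times\mZ_2$. Its elements $s$ and $\beta s$ act freely on $F$, so
$F/H$ is elliptic. Take an $H$-cover of a curve of genus $b\ge2$, with $2j$ local
monodromies equal to $\beta$ and $2k$ equal to $s$. The associated standard isotrivial
fibration has
\[
q=b+1,\qquad\chi=2(b-1)+2j+k,\qquad K^2=8\chi-8j .
\]
These surfaces give a dense subset of the triangle.

Next take a curve of genus $2$ with an involution having two fixed points, and a double
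cover of $B$ with $2k$ branch points. The associated standard isotrivial fibration has
$q_f=1$, $\chi_f=k$ and $K_f^2=4k$. This gives $\Lambda_2$.

Finally, for $d\ge3$ we pull back Xiao's fibration by covers of $X(d)$ branched over
points with smooth fibre. The degree can be any $N\ge2$, and the genus any $b\ge2$ with
$b-1\ge N(d-6)\Delta_d$. The ratios $(b-1)/\chi_f$ then accumulate at every real number
not smaller than $\max\{0,\,1-6/d\}$. This gives $\Lambda_d$.
\end{proof}

\end{document}
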